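# The Twist of an Expanding Solitonic Vortex Measures the Quantum of Circulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the twist that a solitonic vortex develops when a Bose-Einstein condensate is released from a harmonic waveguide. On lines parallel to the axis, the first moment of the density approaches $\mp ht_{\rm TOF}/2m$ times the local density, with opposite signs on the two sides of the vortex. One absorption image therefore gives the magnitude of the circulation as well as its sign. We find the crossover between the two sides in closed form. We prove from the three-dimensional Gross-Pitaevskii equation that the error vanishes at large chemical potential, even for expansions long enough to modulate the density strongly. A second inequality, with explicit constants, controls the overall twist at every chemical potential.

---

Donadello *et al.* [1] identified the long-lived defects of a quenched, elongated condensate as solitonic vortices [2]. After expansion these appear as a depleted plane twisted around a hollow core. The orientation of the twist gave the sign of the circulation, while its quantization was established with a Bragg interferometer. The twist has been described by Gross-Pitaevskii (GP) simulations [1,3]. Simulations of this expansion reached a chemical potential $\mu\simeq10\,\hbar\omega$, where $\omega$ is the radial trap frequency [1,3,4], whereas the experiment had $\mu=27\,\hbar\omega$. The analytic and rigorous work we know of concerns the confined vortex [5,6].

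Here we obtain the twist analytically. For a guide along $x$ and a vortex along $z$ with counterclockwise circulation, the result at large $\mu$ and long time of flight is

$$
\int x\,|\psi|^2\,dx\;\simeq\;-\frac{h\,t_{\rm TOF}}{2m}\;n_{\rm TF}(y,z)\;\frac{y}{|y|+c/\omega}.\tag{1}
$$

Here $n_{\rm TF}$ is the expanded Thomas-Fermi (TF) density, and $c$ is the in-trap sound speed at the point that expands to $(y,z)$. Divided by $n_{\rm TF}$, the moment changes across the vortex by $(h/m)\,t_{\rm TOF}$, independently of the interaction strength. Equations (8) and (12) give the precise meaning of Eq. (1), and Eq. (13) is the bound valid at every $\mu$.

Several earlier ideas enter. Expansion converts phase gradients into density modulations [7], as propagation does in optics [8]. Angular momentum tilts an expanding cloud [9] or an astigmatically focused beam [10], and tilting the trap reveals vortex signs [11]. Energy and stress-tensor estimates are established tools for hydrodynamic limits [12]. The new results are the law (1) and its error bounds for states containing a vortex.

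The trap $m\omega^2(y^2+z^2)/2$ is switched off at $t=0$, and time is measured in units of $1/\omega$. Define

$$
R=\sqrt{2\mu/m\omega^2},\qquad \varepsilon=\hbar\omega/2\mu,\qquad b=\sqrt{1+t^2},\qquad \tau=\arctan t,
$$

together with $X=x/R$ and $\mathbf r=(Y,Z)=(y,z)/bR$. With $g$ the coupling constant, the scaling transformation [13] $\psi=\sqrt{\mu/g}\,b^{-1}e^{i(tr^2-\tau)/2\varepsilon}\varphi$ turns the free GP equation exactly into

$$
i\varepsilon\,\partial_t\varphi=-\frac{\varepsilon^2}{2}\partial_X^2\varphi+\frac1{2b^2}\left(-\varepsilon^2\nabla_\perp^2+\rho-N\right)\varphi,\tag{2}
$$

where $\rho=|\varphi|^2$ and $N=1-r^2$. The TF profile is $n=\max(N,0)$. Setting $\mathbf j=\varepsilon\,{\rm Im}(\varphi^*\nabla\varphi)$, $a_X=1$ and $a_Y=a_Z=b^{-2}$, we have

$$
\begin{aligned}
\partial_t\rho&=-\sum_k a_k\partial_kj_k,\\
\partial_tj_i&=-\varepsilon^2\sum_ka_k\partial_k\Big[{\rm Re}(\partial_k\varphi^*\partial_i\varphi)-\tfrac14\partial_k\partial_i\rho\Big]-\frac{\rho}{2b^2}\,\partial_i(\rho-N).
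\end{aligned}\tag{3}
$$

We take as standard the global existence of smooth solutions with rapid transverse decay. In the laboratory frame, $\psi$ minus the rescaled initial state obeys a cubic equation on $\mathbb R^3$ with smooth bounded coefficients, as in the Cauchy theory of Ref. [14].

The transverse energy of a slice is

$$
e(X)=\tfrac12\int\left(\varepsilon^2|\nabla_\perp\varphi|^2+W\right)d^2r,\qquad W=\tfrac12(\rho-n)^2+(n-N)\rho\ge0 .
$$

Its minimum $e_0$ is attained by the ground state $\eta(r)$, which is positive, decreasing and at most 1. Writing $\varphi=\eta w$ and using the equation for $\eta$ gives [15]

$$
Q\equiv\int(e-e_0)\,dX=\int\Big[\tfrac12\varepsilon^2\eta^2|\nabla_\perp w|^2+\tfrac14(\rho-\eta^2)^2\Big].\tag{4}
$$

Integrals without a measure run over $X$ and $\mathbf r$. With $K=\frac12\varepsilon^2\int|\partial_X\varphi|^2$, the excess energy $\mathcal E=K+Q/b^2$ obeys

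$$
d\mathcal E/dt=-2tQ/b^4\le0.\tag{5}
$$

Put $\Lambda=\ln(1/\varepsilon)$ and $\delta=\varepsilon\sqrt\Lambda$. For small $\varepsilon$, the trial function $n/\sqrt{n+\varepsilon}$ gives $e_0\lesssim\delta^2$. The sign $\lesssim$ hides constants independent of $\varepsilon$, of time, and of the window size $\ell$ introduced below.

The initial state is a stationary solution $u+iv$ in the guide, with $u$ odd and $v$ even in $X$, $u>0$ for $X>0$, and $\mathcal E(0)\lesssim\delta^2$. Its vortex lines lie in the plane $X=0$, where they separate the regions of opposite $s(\mathbf r)={\rm sgn}\,v(0,\mathbf r)$. The Supplemental Material shows that for small $\varepsilon$ a solitonic vortex of this kind exists, with $s={\rm sgn}\,Y$. Complex conjugation gives the antivortex. Equations (4) and (5) imply, at all times and for $\ell\ge1$,

$$
K\lesssim\delta^2,\qquad\|\rho-\eta^2\|_2\lesssim b\,\delta,\qquad\int_{|X|<2\ell}e\,dX\lesssim(\ell+b^2)\,\delta^2.\tag{6}
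$$

To state the main result we use the hydrodynamic operator $\mathcal L=-\frac12\nabla_\perp\cdot N\nabla_\perp$ [16]. It is symmetric and nonnegative on the unit disc and does not raise the degree of a polynomial. It therefore has a basis of polynomial eigenfunctions, and its kernel consists of the constants. With a bar denoting the $n$-weighted average and $\tau_T=\arctan T$, define

$$
J=-\pi n\,(s-\bar s),\qquad D(T)=\int_0^T(1-b^{-2})\cos\!\big[\sqrt{\mathcal L}\,(\tau_T-\tau)\big]J\,dt .\tag{7}
$$

The first moment is taken in a window $\chi(X)=\ell\chi_0(X/\ell)$. Here $\chi_0$ is smooth and odd, equals its argument on $[-1,1]$, and vanishes outside $[-2,2]$. Let $F(\mathbf r)$ be a smooth weight, bounded with all its derivatives, that is a polynomial for $r\le2$. *Then, for small $\varepsilon$, every $T\ge0$ and every $\ell\ge\max(1,\varepsilon T)$,*

$$
\left|\frac1\varepsilon\int\chi F\rho(T)-\int_{r<1}FD(T)\,d^2r\right|\lesssim(1+T)\,\Lambda\ln(2+T)\left[\frac1{\sqrt\ell}+\varepsilon^{2/3}\sqrt\ell+\frac{\varepsilon T}{\ell}+\frac{\varepsilon\ell^2}{1+T}\right].\tag{8}
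$$

The constant depends only on $F$, $\chi_0$ and the constant in the bound on $\mathcal E(0)$.

Take $\ell=\varepsilon^{-2/5}(1+T)^{1/4}$. For all $T\le\varepsilon^{-3/2}$ the right side of Eq. (8) is then $O[(1+T)\,\varepsilon^{1/5}\Lambda^2]$, while $D$ grows like $T$. This range extends beyond $T\sim\mu/\hbar\omega$, where the moment $\varepsilon D$ is of order one and the density cannot be linearized. The experiment [1] had $T\simeq3.7\,\mu/\hbar\omega$. If $F$ depends on $Y$ alone, $\int\chi F\rho$ is read from one absorption image along $z$.

To prove Eq. (8), we evolve the weight backwards in time so that the leading terms of Eq. (3) cancel. Let $\zeta(r)$ be a smooth cutoff equal to 1 for $r\le2$ and to 0 for $r\ge3$. Set

$$
f(t)=F+\zeta\,\big\{\cos[\sqrt{\mathcal L}(\tau_T-\tau)]-1\big\}F,\qquad G=\int_t^T\frac{f}{b^2}\,dt',\qquad H=\int_t^Tf\,dt',
$$

where the operator acts on the polynomial. It acts in a fixed finite-dimensional space, so $f=O(1)$, $G=O(1/b)$ and $H=O(T)$, and likewise for their transverse derivatives. For $r\le2$ we have $b^2\partial_tf=\mathcal LG$.

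The field $\mathbf A=(\chi'H,\ \chi\nabla_\perp G)$ satisfies $\partial_tA_k=-a_k\partial_k(\chi f)$, which cancels the terms containing $\mathbf j$ in the time derivative below. For the interaction term we use $\frac12\rho^2=W+N\rho-\frac12n^2$. The $n^2$ term drops out because $\nabla\cdot\mathbf A$ is odd in $X$. Equation (3) then gives the exact identity

$$
\begin{aligned}
\frac d{dt}\int(\chi f\rho+\mathbf A\cdot\mathbf j)={}&\int\Big[\chi\Big(\partial_tf-\frac{\mathcal LG}{b^2}\Big)+\frac{\chi''NH}{2b^2}\Big]\rho+\int\frac{W\,\nabla\cdot\mathbf A}{2b^2}\\
&+\varepsilon^2\sum_{k,i}a_k\int\Big[\partial_kA_i\,{\rm Re}(\partial_k\varphi^*\partial_i\varphi)-\tfrac14\rho\,\partial_k^2\partial_iA_i\Big].
\end{aligned}\tag{9}
$$

The coefficients of $\rho$ on the right are odd in $X$, so for $r<2$ we may replace $\rho$ by $\rho-\eta^2$. For $r>2$ we use $(1+|N|)\rho\lesssim W$. Since $|\chi^{(k)}|\lesssim\ell^{1-k}$, Eq. (6) and the Cauchy-Schwarz inequality give the following bounds.

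| Term in Eq. (9) | Bound |
|---|---|
| First integral, $r<2$ | $T\delta/(b\sqrt\ell)$ |
| First integral for $r>2$, $W$ term, transverse stress | $\left(\frac{T}{\ell b^2}+\frac{\ell}{b^3}\right)(\ell+b^2)\,\delta^2$ |
| Axial stress | $T\delta^2/\ell$ |
| Mixed stress | $\left(\frac T{b^2}+\frac1b\right)(\ell+b^2)^{1/2}\delta^2$ |
| Last term (quantum pressure) | $\varepsilon^2\left(\frac T{\ell^3}+\frac1{\ell b}+\frac T{\ell b^2}+\frac\ell{b^3}\right)\left[b\sqrt\ell\,\delta+(\ell+b^2)\delta^2\right]$ |

Integrating over $0<t<T$, with $\varepsilon T\le\ell$ in the last row, bounds the sum by a constant times

$$
\ln(2+T)\left[\frac{T\delta}{\sqrt\ell}+\delta^2\Big(\frac{T^2}{\ell}+T\sqrt\ell+\ell^2\Big)\right].\tag{10}
$$

At $t=T$, the integral on the left of Eq. (9) equals $\int\chi F\rho(T)$. At $t=0$, its density part vanishes by parity. Stationarity gives $\int\nabla(\chi G)\cdot\mathbf j=0$, so its current part is

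$$
\int\chi'Pj_X,\qquad P=H(0)-G(0)=\int_0^T(1-b^{-2})f\,dt .
$$

Quantization enters at this point. The Supplemental Material proves that, for weights $P$ of this class with fixed degree and unit size,

$$
\frac1\varepsilon\int\chi'Pj_X=\int_{r<1}JP\,d^2r+O\!\left(\Lambda\big[\ell^{-1/2}+\varepsilon^{2/3}\ell^{1/2}\big]\right).\tag{11}
$$

Our $P$ has size $O(T)$, and $\int JP\,d^2r=\int FD\,d^2r$ because $\mathcal L$ is symmetric. Adding the errors from Eqs. (10) and (11) proves Eq. (8).

We now evaluate $D$. By dominated convergence, $D(T)/T\to J$ in $L^2$ for any $s$. At long times $D/n$ therefore jumps by $2\pi T$ across each vortex line, whatever its shape. *For the solitonic vortex, uniformly in $T\ge0$,*

$$
\left\|D(T)+\pi nT\,\frac{Y}{|Y|+\sqrt{n/2}\,/\,b(T)}\right\|_{L^2(r<1)}\lesssim1.\tag{12}
$$

The rounding of the step at $Y=0$ has norm of order $\sqrt T$, so this bound resolves it. In laboratory units the first moment is $(\hbar/m\omega)(\mu/gb^2)D$, and $c=\sqrt{\mu n/m}$. Equation (12) then becomes Eq. (1).

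To prove Eq. (12), note from Eq. (7) that

$$
\partial_\tau^2D+\mathcal LD=J\,\partial_\tau b^2,
$$

with zero initial data. In terms of $\sigma=\pi/2-\tau$ we have $b=1/\sin\sigma$ and $\partial_\tau b^2=2/\sigma^3+O(1)$. Set

$$
S(\xi)=\frac{\xi}{1+|\xi|},\qquad p(Y,n)=n\,S\!\left(\frac{Y}{\sigma\sqrt{n/2}}\right),\qquad D_*=-\frac{\pi p}\sigma=J\left[\frac1\sigma-\frac1{\sigma+|Y|/\sqrt{n/2}}\right].
$$

This function is continuously differentiable across $Y=0$, and its last term is a travelling wave on each side. Hence $\partial_\tau^2D_*-\frac n2\partial_Y^2D_*=2J/\sigma^3$, with the $Y$ derivatives taken at fixed $n$. The rest of $\mathcal LD_*$ is $\pi/2\sigma$ times

$$
\nabla_\perp\!\cdot(n\nabla_\perp p)-np_{YY}=-2Y(2np_{Yn}+p_Y)+4r^2(np_{nn}+p_n)-4np_n .
$$

This expression is uniformly bounded. Indeed, $Y\partial_Y$ and $n\partial_n$ act on $S$ as $\xi\partial_\xi$ and $-\frac12\xi\partial_\xi$, and $S$, $\xi S'$ and $\xi^2S''$ are bounded. No boundary term arises, since $n\nabla_\perp p$ vanishes at $r=1$.

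Thus $D-D_*$ solves the wave equation with bounded initial data and a source of order $1/\sigma$. The propagator $\sin[\sqrt{\mathcal L}(\tau_T-\tau)]/\sqrt{\mathcal L}$ has norm at most $\sigma$, so Duhamel's formula gives $\|D-D_*\|_2\lesssim1$. Finally, replacing $1/\sigma$ by $T$ outside $S$ and by $b$ inside it changes $D_*$ by $O(1)$. This proves Eq. (12).

For the lowest moment of the image no large parameter is needed. Let $\mu>\hbar\omega$ be arbitrary. Consider any stationary state whose density is even in $x$ and which tends to the ground state, up to a phase, at both ends. Suppose its excess energy $E=m\omega^2R^5(\mu/g)\,\mathcal E(0)$ and its angular momentum $L_z$ are finite. Let $I=\int xy\,|\psi|^2\,dx\,dy\,dz$, understood as the limit of wide windows. *Then, for all $T\ge1$,*

$$
\left|\,m\omega I(T)+L_z\int_0^T(b-1)\,dt\,\right|\le\frac{2E}{\omega}\left(0.89+\sqrt{\ln T}\right)\int_0^Tb\,dt .\tag{13}
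$$

To see this, note that $\mathcal LY=Y$, and use Eq. (9) with $f=Y\cos(\tau_T-\tau)$ and no transverse cutoff. As $\ell\to\infty$, all terms containing $\chi''$ or higher derivatives vanish, because both ends carry the same ground-state density. Only the mixed stress survives. After an integration by parts in $X$ it is proportional to

$$
\Pi=\varepsilon^2\int\eta^2\,{\rm Re}(\partial_Xw^*\partial_Yw),\qquad|\Pi|\le2\sqrt{KQ}.
$$

The time integrals $G$ and $H$ are now elementary, and we obtain

$$
b(T)\int XY\rho(T)=2\int_0^T(b-1)\,dt\int Yj_X(0)+\int_0^T\frac{2\Pi}{b^2}\left(\int_t^Tb\,dt'\right)dt .
$$

For $t\le1$ we use $|\Pi|/b^2\le\mathcal E(0)/b$, whose integral is $\mathcal E(0)\,{\rm arsinh}\,1<0.89\,\mathcal E(0)$. For $t\ge1$, Eq. (5) and $K\le\mathcal E$ give

$$
|\Pi|/b^2\le\left[-t^{-1}\,d\mathcal E^2/dt\right]^{1/2}.
$$

By Cauchy-Schwarz, the integral of this from 1 to $T$ is at most $\mathcal E(0)\sqrt{\ln T}$. Stationarity gives $L_z=-2m\omega R^5(\mu/g)\int Yj_X(0)$, and restoring units yields Eq. (13).

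The parameters of Ref. [1] indicate the scales involved. For sodium after 120 ms, $ht_{\rm TOF}/2m\simeq1.0\times10^3\ \mu{\rm m}^2$, and $c/\omega\simeq9.5\ \mu$m on the axis. With $n_0=\mu/g$, the TF estimates are

$$
L_z\simeq\frac{16\pi}{15}\hbar n_0R^3,\qquad E\simeq\frac{4\pi}{3}\frac{\hbar^2n_0R}{m}\Lambda,
$$

the second holding to logarithmic accuracy. They give $\omega L_z/E\simeq11$ at $\mu=27\,\hbar\omega$. With this value, the right side of Eq. (13) at $T=99$ is below 60% of the leading term, so the circulation fixes the sign of $I$. At large $\mu$, the same estimates make this true until $\ln T$ is of order $(\varepsilon\Lambda)^{-2}$.

Our results have three limitations. First, they concern stationary defects in a guide without axial confinement. The cloud of Ref. [1] also lengthened by a factor of about 2.5, so a quantitative test needs a longer trap or a shorter expansion. Second, we determine the first axial moment, not the position of the density minimum, and we have not evaluated the constant in Eq. (8). Third, the rounding in Eq. (1) is established for $\mu\to\infty$ at fixed large $T$. For $T\gtrsim\mu/\hbar\omega$ the expanded core is wider than $c/\omega$, and Eq. (8) then establishes only the plateaus.

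In summary, the twist of an expanding solitonic vortex is a quantitative measure of its circulation. The first moment of the density has two plateaus separated by $(h/m)\,t_{\rm TOF}$ times the local density, and they are joined over the length $c/\omega$. In a long guide, the quantization that Ref. [1] established by interferometry can thus be obtained from the absorption image itself.

## Supplemental Material

*Existence of the solitonic vortex.* We follow the method used for uniform strips and cylinders in Ref. [6]. Minimize

$$
\mathcal E=\int\left[\tfrac12\varepsilon^2\eta^2|\nabla w|^2+\tfrac14\eta^4(1-|w|^2)^2\right]
$$

over $w$ whose real part is odd in $X$ and even in $Y$, and whose imaginary part has the opposite parities. This class is closed under local weak limits, so lower semicontinuity gives a minimizer. Since the class is defined by symmetries of $\mathcal E$, the minimizer solves the stationary GP equation.

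As a trial function take $w=\min(1,d/\varepsilon)\,e^{i\vartheta}$ for $X>0$, extended by symmetry. Here $d=\sqrt{X^2+Y^2}$, and $\vartheta$ is $\arctan(Y/X)$ cut off smoothly between $X=1$ and $X=2$. Since $\eta\le1$ is decreasing and $\int\eta^2d^2r\lesssim1$, this gives $\mathcal E\lesssim\delta^2$.

Replacing $u$ and $v$ by $|u|\,{\rm sgn}\,X$ and $|v|\,{\rm sgn}\,Y$ leaves the energy unchanged. By the strong maximum principle, each is then either strictly positive in its half-space or identically zero. If $u\equiv0$, every slice has a nodal line and the energy is infinite. If $v\equiv0$, then $w$ is real and vanishes at $X=0$, so

$$
\mathcal E\ge\frac{\varepsilon}{\sqrt2}\int\eta^3\,|1-w^2|\,|\partial_Xw|\gtrsim\varepsilon\gg\delta^2 .
$$

Both cases are excluded for small $\varepsilon$. Hence $u>0$ for $X>0$ and $s={\rm sgn}\,Y$, and the zero set is the $z$ axis.

*Proof of Eq. (11).* All quantities refer to $t=0$ and $|X|<2\ell$. Let $q=|\sqrt\rho-\sqrt n|$. Considering separately $N\ge\kappa$, $N\le-\kappa$ and $|N|<\kappa$ shows that

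$$
q^2\le2W/\kappa+\kappa\,\mathbf 1_{|N|<\kappa}.
$$

With $\kappa=\delta^{2/3}$, Eq. (6) gives $\|q\|_2^2\lesssim\ell\delta^{4/3}$. It also gives $\|\partial_X\varphi\|_2^2\lesssim\Lambda$ and $\|\nabla_\perp\varphi\|_2^2\lesssim\ell\Lambda$. Therefore

$$
\int\left[q\,|\partial_X\varphi|+\ell^{-1}q\,|\nabla_\perp\varphi|\right]+\ell^{-1}\!\int_{r<1}|\rho-n|\lesssim\varepsilon^{2/3}\Lambda\sqrt\ell .\tag{S1}
$$

The total current through a slice is independent of $X$, and $\int\chi'dX=0$. We may thus replace $P$ by $P-\bar P$. Outside the disc $|j_X|\le\varepsilon q|\partial_X\varphi|$, so Eq. (S1) allows us to restrict the integral to $r<1$.

Since $N(P-\bar P)$ has zero integral over the disc, there is a polynomial $\Phi$ with $\nabla_\perp\cdot N\nabla_\perp\Phi=N(P-\bar P)$. The field

$$
\mathbf B=\big(\chi'(P-\bar P),\ -\chi''\nabla_\perp\Phi\big)
$$

satisfies $\nabla\cdot(n\mathbf B)=0$ in $r<1$. Moreover $|B_X|\lesssim1$ and $|\mathbf B_\perp|+|\nabla\cdot\mathbf B|\lesssim1/\ell$. Equation (4) gives $\int|\mathbf j_\perp|^2/\rho\le2Q$, so

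$$
\varepsilon^{-1}\int_{r<1}|\mathbf B_\perp\cdot\mathbf j_\perp|\lesssim\sqrt{\Lambda/\ell}.
$$

It remains to evaluate $\varepsilon^{-1}\int_{r<1}\mathbf B\cdot\mathbf j$, which by parity is twice the integral over $X>0$.

For $X>0$ the phase $\theta=\arctan(v/u)$ is smooth and bounded, and $\mathbf j=\varepsilon\rho\nabla\theta$. It tends to $s\pi/2$ as $X\to0$ wherever $\rho\ne0$. To handle the vortex core, introduce

$$
\nu=n-n\,(1-\rho/n)_+^2 ,
$$

which vanishes both at the zeros of $\rho$ and at $r=1$. Using $|\partial_i\theta|\le|\partial_i\varphi|/\sqrt\rho$ and $\mathbf B\cdot\nabla n=-n\nabla\cdot\mathbf B$, we find

$$
|(\rho-\nu)\,\partial_i\theta|\le2q\,|\partial_i\varphi|,\qquad\nabla\cdot(\nu\mathbf B)=2(1-\rho/n)_+\left(\mathbf B\cdot\nabla\rho+\rho\,\nabla\cdot\mathbf B\right).
$$

We also have $(1-\rho/n)_+|\partial_i\rho|\le4q|\partial_i\varphi|$ and $(1-\rho/n)_+\,\rho\le|\rho-n|$. Hence Eq. (S1) bounds both the error of replacing $\rho$ by $\nu$ and the last term in

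$$
\int_{X>0}\nu\,\mathbf B\cdot\nabla\theta=-\frac\pi2\int_{X=0}\nu s\,(P-\bar P)\,d^2r-\int_{X>0}\theta\,\nabla\cdot(\nu\mathbf B).
$$

Finally,

$$
\int_{X=0}(n-\nu)\,d^2r\le\int_{0<X<1}\left(n-\nu+|\partial_X\nu|\right)\lesssim\varepsilon^{2/3}\Lambda ,
$$

because $n-\nu\le|\rho-n|$ and $|\partial_X\nu|\le8q|\partial_X\varphi|$, so that Eq. (S1) applies with $\ell=1$. We may therefore replace $\nu$ by $n$ in the surface term. Twice that term is

$$
-\pi\int ns\,(P-\bar P)\,d^2r=\int JP\,d^2r,
$$

which proves Eq. (11).

## References

[1] S. Donadello, S. Serafini, M. Tylutki, L. P. Pitaevskii, F. Dalfovo, G. Lamporesi, and G. Ferrari, Phys. Rev. Lett. **113**, 065302 (2014).

[2] J. Brand and W. P. Reinhardt, Phys. Rev. A **65**, 043612 (2002); S. Komineas and N. Papanicolaou, Phys. Rev. A **68**, 043617 (2003).

[3] M. Tylutki *et al.*, Eur. Phys. J. Spec. Top. **224**, 577 (2015).

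[4] F. Dalfovo, R. N. Bisset, C. Mordini, G. Lamporesi, and G. Ferrari, arXiv:1804.03017.

[5] L. A. Toikka and J. Brand, New J. Phys. **19**, 023029 (2017); P. Gravejat and S. Parmeshwar, arXiv:2612.07776.

[6] A. Aftalion and É. Sandier, Nonlinear Anal. **228**, 113184 (2023); A. Aftalion and L. Nguyen, arXiv:2512.01506.

[7] S. Dettmer *et al.*, Phys. Rev. Lett. **87**, 160406 (2001); T. Murtadho *et al.*, arXiv:2408.03736.

[8] M. R. Teague, J. Opt. Soc. Am. **73**, 1434 (1983); A. Lubk, G. Guzzinati, F. Börrnert, and J. Verbeeck, arXiv:1412.1943.

[9] M. Edwards, C. W. Clark, P. Pedri, L. Pitaevskii, and S. Stringari, Phys. Rev. Lett. **88**, 070405 (2002).

[10] S. N. Alperin, R. D. Niederriter, J. T. Gopinath, and M. E. Siemens, Opt. Lett. **41**, 5019 (2016).

[11] A. T. Powis, S. J. Sammut, and T. P. Simula, arXiv:1405.4352.

[12] Y. Brenier, Commun. Partial Differ. Equ. **25**, 737 (2000); F. Lin and P. Zhang, Arch. Ration. Mech. Anal. **179**, 79 (2006); R. L. Jerrard and D. Spirn, arXiv:1310.4558.

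[13] Y. Castin and R. Dum, Phys. Rev. Lett. **77**, 5315 (1996); Y. Kagan, E. L. Surkov, and G. V. Shlyapnikov, Phys. Rev. A **54**, R1753 (1996).

[14] F. Béthuel and J.-C. Saut, Ann. Inst. H. Poincaré Phys. Théor. **70**, 147 (1999).

[15] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).

[16] S. Stringari, Phys. Rev. Lett. **77**, 2360 (1996).
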